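# Invisible Higgs search through Vector Boson Fusion: the optimal radiation classifier in closed form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Convolutional networks trained on calorimeter images sharply improve the projected limit on invisible Higgs decay in vector boson fusion. Their results depend on simulated radiation, and their distance from the best possible limit is unknown. We solve this classification problem for wide rapidity gaps in the soft, independent-emission approximation, at $N_c=3$ and for any number of emissions. We obtain the optimal classifier and the smallest expected limit that any network can reach. The optimum beats every jet veto by an explicit factor, for every flavour composition of the QCD background. A simple product weight is nearly optimal for quark backgrounds and has unit signal efficiency. A symmetrised version keeps unit efficiency to all orders in soft emission. These weights give an estimator of the colour-singlet yield that needs no simulated radiation pattern. When the background shape is uncertain, the binned output of even a perfectly trained network has a systematic floor, whereas this estimator has none. All results are analytic, and we make no detector-level projection.

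## 1 Introduction

Vector boson fusion (VBF) is the leading channel for invisible Higgs decay at the Large Hadron Collider [1]. The ATLAS combination of searches gives BR$(h^0\to\text{inv})<0.107$ [2], about a hundred times the Standard Model value. No colour is exchanged between the two quark lines in VBF, so the region between the tagging jets is quiet. This is traditionally exploited with a central jet veto [3]. The underlying antenna patterns were compared in reference [4], and information from further jets was used in references [5].

Ngairangbam, Bhardwaj, Konar and Nayak [6] gave the whole calorimeter image to a convolutional neural network (CNN). They projected limits of 4.3% at 140 fb$^{-1}$ and 3.5% at 300 fb$^{-1}$. A 10% energy-scale uncertainty weakened the first of these to 7.1%. With a better signal simulation, Konar and Ngairangbam [7] reached 2.22% at 300 fb$^{-1}$, the strongest network projection known to us. They also found that the area under the ROC curve ranges from 0.86 to 0.94, depending on how the signal is simulated. Similar shower dependence appears in reference [8]. It is therefore natural to ask how far these classifiers can be improved, and whether their reliance on the shower can be removed.

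Analytic likelihood ratios have answered such questions for single jets. They are known for independent emissions in the Lund plane [9]. The closest work to ours is that of Buckley, Callea, Larkoski and Marzani [10], whose *jet colour ring* is the optimal colour-singlet variable for one emission from a boosted decay. Our basic variable is their ring, applied to the dipole formed by a beam and a tagging jet. Our background estimator is a weighted form of the ABCD method [11].

To our knowledge, three things are new here. The first is the closed-form optimum for VBF at any multiplicity, with its margin over all vetoes (theorems 1 and 2). The second is a pair of weights with unit signal efficiency (theorems 3 and 4). The third is an estimator that needs no radiation template and, under shape uncertainties, beats the binned output of the ideal network by a factor that grows without bound with luminosity (theorems 5 and 6). Apart from the identity in theorem 4 and the general part of theorem 5, these results concern the emission model of section 2. They do not provide a number to replace the 2.22% of reference [7].

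Section 2 defines the signal, the backgrounds and the model. Section 3 reduces each emission to one variable. Section 4 constructs the classifiers, and section 5 turns their performance into bounds on the branching ratio. We conclude in section 6.

## 2 Vector Boson Fusion radiation and analysis set-up

We work at fixed Born kinematics, so every gain below comes on top of a purely kinematic analysis. The incoming partons $a,b$ move along $\pm z$, and the tagging jets have rapidities $\eta_1>\eta_2$. We set $h=(\eta_1-\eta_2)/2$ and split the event at the midpoint between the jets. We describe the hemisphere of jet 1; the other is treated in the same way. An emission at $(\eta,\phi)$ is labelled by

$$v=e^{\eta_1-\eta+i(\phi-\phi_1)},\qquad \lambda_0=\frac1{|v-1|^2},\qquad O=|v|^2+|v-1|^2 .$$

The beam is at $v=0$, the jet is at $v=1$, and the hemisphere is $|v|<e^h$.

The eikonal emission density is

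$$dN=\frac{2\alpha_s}{\pi}\frac{dk_T}{k_T}\,\lambda\,d\Omega,\qquad \lambda=-\sum_{i<j}\mathbf T_i\!\cdot\!\mathbf T_j\,\omega_{ij},\qquad \omega_{ij}=\frac{k_T^2\;p_i\!\cdot\! p_j}{2\,(p_i\!\cdot\! k)(p_j\!\cdot\! k)},$$

with $d\Omega=d\eta\,d\phi/2\pi$. For a wide gap, $b$ and jet 2 act as one source along $-z$, with charge $\mathbf T_t=\mathbf T_b+\mathbf T_2$. The antennae are then $\omega_{a1}=\lambda_0$, $\omega_{ab}=1$ and $\omega_{1b}=|v|^2\lambda_0$. If the scattered parton has Casimir $C$, colour conservation gives

$$-\mathbf T_a\!\cdot\!\mathbf T_1=C-\tfrac12\mathbf T_t^2,\qquad -\mathbf T_a\!\cdot\!\mathbf T_t=-\mathbf T_1\!\cdot\!\mathbf T_t=\tfrac12\mathbf T_t^2 .$$

### 2.1 Signal topology

The signal is electroweak Higgs production. It has $\mathbf T_t^2=0$ and $C=C_F=4/3$, so

$$\lambda_S=C_F\lambda_0. \tag{1}$$

### 2.2 Backgrounds

Electroweak production of $W$ or $Z$ with two jets has the same density (1). QCD production at wide gaps proceeds by octet exchange, $\mathbf T_t^2=3$, which gives

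$$\lambda_C=\left[C+\tfrac32(O-1)\right]\lambda_0 . \tag{2}$$

Here $C=4/3$ for a quark line ($q$) and $C=3$ for a gluon line ($g$). A QCD channel is a pair $CC'$, one for each hemisphere. As a check, the largest value of $\lambda_S/\lambda_q$ is $16/7\approx2.29$, which matches the maximum ratio 2.3 found numerically in reference [4].

### 2.3 Emission model

We take the emissions with $k_0<k_T<Q$ to form a Poisson process with the densities (1) and (2). This is the usual independent-emission approximation [9, 12]. It omits recoil, non-global logarithms [13] and Coulomb phases [14]. The coupling enters only through

$$\tau=\frac2\pi\int_{k_0}^{Q}\alpha_s(k_T)\frac{dk_T}{k_T}.$$

One-loop running from 5 to 100 GeV gives $\tau\approx0.3$.

The acceptance excludes $|v|<\delta_0$, beyond the end of the calorimeter, and a core of radius $\delta_1$ around the jet. All angular integrals run over this acceptance. We define $A=\int\lambda_0\,d\Omega\simeq\ln(1/\delta_0\delta_1)$. The symbol $\simeq$ means that terms vanishing as $h\to\infty$ and $\delta_0,\delta_1\to0$ have been dropped, in the exponent where there is one.

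We use two standard properties of Poisson processes [15]. For a bounded function $w$,

$$\mathbb E_\lambda\prod_i w(v_i)=\exp\Big[\tau\!\int (w-1)\,\lambda\,d\Omega\Big]. \tag{3}$$

The likelihood ratio of density $\lambda'$ to density $\lambda$ is $e^{-\tau\int(\lambda'-\lambda)d\Omega}\prod_i\lambda'(v_i)/\lambda(v_i)$.

## 3 Data representation

Every ratio of the densities (1) and (2) depends only on $O$. The list of values $O_i$ in each hemisphere therefore holds all the discriminating information. The variable $O=(\omega_{ab}+\omega_{1b})/\omega_{a1}$ is the colour ring [10] of the dipole $(a,1)$. It equals 1 along the beam and along the jet, and it grows exponentially into the gap. The following rule evaluates the integrals we need.

**Lemma 1.** *Let $F(O)=\alpha O+f(O)$, with $f$ bounded and Lipschitz on $[\frac12,\infty)$. Then*

$$\int F\lambda_0\,d\Omega\simeq 2\alpha h+F(1)A+\int_{1/2}^\infty\frac{f(O)-f(1)}{O\,|O-1|}\,dO. \tag{4}$$

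*Proof.* Write $F=\alpha(O-1)+F(1)+[f-f(1)]$. We have $(O-1)\lambda_0=2\,\mathrm{Re}[v/(v-1)]$, whose azimuthal average is 2 for $|v|>1$ and 0 for $|v|<1$. This gives $2\alpha h$. The constant gives $F(1)A$.

The last piece is absolutely integrable over the whole plane, so the cuts can be removed. Put $v=\frac12+re^{i\vartheta}$, so that $O=\frac12+2r^2$ and

$$\lambda_0\,d\Omega=\frac{r\,dr\,d\vartheta}{2\pi\,|r^2e^{2i\vartheta}-\frac14|^2}.$$

Integrating over $\vartheta$ leaves $r\,dr/|r^4-\frac1{16}|=dO/(O|O-1|)$. ∎

In terms of $s=1-1/O$, this measure is $ds/|s|$ on $(-1,1)$, which is symmetric. Using also $(O-1)s=(O-1)-s$, we find

$$\int s\lambda_0\,d\Omega\simeq0,\quad \int s^2\lambda_0\,d\Omega\simeq1,\quad \int(O-1)s\lambda_0\,d\Omega\simeq2h,\quad \int(O-1)s^2\lambda_0\,d\Omega\simeq2h-1. \tag{5}$$

## 4 Classifiers and performance

We measure the performance of an event weight $W$ by its gain

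$$G[W]=\frac{(\mathbb E_SW)^2}{\mathbb E_BW^2}.$$

For a cut this is $\epsilon_S^2/\epsilon_B$. Section 5 shows that the expected limit is proportional to $G^{-1/2}$. Let $L=dP_S/dP_B$ be the likelihood ratio. The Cauchy–Schwarz inequality gives $G[W]\le G_{\max}=\mathbb E_BL^2$, with equality for $W\propto L$, as is familiar from optimal observables [16].

### 4.1 The optimal classifier

**Theorem 1.** *For a background with fractions $f_{EW}$ and $f_{CC'}$,*

$$\frac1L=f_{EW}+\sum_{C,C'}f_{CC'}\,\Lambda^{(1)}_C\Lambda^{(2)}_{C'}, \tag{6}$$

*where in each hemisphere*

$$\Lambda_q\simeq e^{-3\tau h}\prod_i\frac{9O_i-1}{8},\qquad \Lambda_g\simeq e^{-\tau(3h+5A/3)}\prod_i\frac{9(O_i+1)}{8}.$$

*For a single QCD channel, $\ln G_{\max}=\tau[J(C)+J(C')]$, where*

$$J(C)\simeq3h+\frac{(C-C_F)^2}{C}A+\frac{16}{3C(3-2C)}\ln\frac{4C^2}{3(4C-3)}. \tag{7}$$

*In particular,*

$$J_q\simeq3h+12\ln\tfrac{64}{63},\qquad J_g\simeq3h+\tfrac{25}{27}A-\tfrac{16}{27}\ln\tfrac43 .$$

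*Proof.* Equation (6) is the Poisson likelihood ratio, with $\int(\lambda_C-\lambda_S)d\Omega\simeq3h+(C-C_F)A$ from lemma 1.

By (3), a product weight $\prod_i w(v_i)$ contributes $\tau\varphi_C[w]$ to $\ln G$ from each hemisphere, where

$$\varphi_C[w]=\int\left[(1-w^2)\lambda_C-2(1-w)\lambda_S\right]d\Omega=J(C)-\int\lambda_C\Big(w-\frac{\lambda_S}{\lambda_C}\Big)^2d\Omega \tag{8}$$

and $J(C)=\int(\lambda_C-\lambda_S)^2/\lambda_C\,d\Omega$. For a single channel, $L$ is proportional to the product weight with $w=\lambda_S/\lambda_C$.

To evaluate $J$, let $g=C+\frac32(O-1)$ and apply lemma 1 to $F=g-2C_F+C_F^2/g$. The last term of (4) is

$$-\frac{3C_F^2}{2C}\int_{1/2}^\infty\frac{\mathrm{sgn}(O-1)}{O\,g}\,dO .$$

A primitive of $1/(Og)$ is $\ln(O/g)/(C-\frac32)$. The ratio $O/g$ takes the values $2/(4C-3)$, $1/C$ and $2/3$ at $O=\frac12$, 1 and $\infty$. This gives (7). ∎

The whole radiation pattern thus reduces to four numbers, with no training. A gluon-fusion signal has the densities (2) and is described by the same four numbers.

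### 4.2 Comparison with vetoes and high-level variables

A *veto* discards every event with an emission in a chosen region of $(k_T,\eta,\phi)$. It is a product weight with $w\in\{0,1\}$. If the region depends on $k_T$, then $\varphi_C$ is averaged over $k_T$ with weight $\alpha_s\,dk_T/k_T$. By (8),

$$\varphi_C[\text{veto}]\le V(C)=\int(\lambda_C-2\lambda_S)_+\,d\Omega .$$

The best veto region is $O>O_0=\frac{25}9-\frac23C$, which is the exterior of a disc in the $v$ plane. For $C\le8/3$, lemma 1 gives

$$V(C)\simeq3h-\tfrac32\ln\frac{O_0}{2}-\Big(\tfrac83-C\Big)\ln\frac{O_0}{O_0-1}. \tag{9}$$

Hence $V_q\simeq3h-0.919$, to be compared with $J_q\simeq3h+0.189$. The advantage persists for any mixture of channels.

**Theorem 2.** *Let $h$ be large enough and $\delta_0,\delta_1$ small enough. For every veto there is a product weight $W$ such that*

$$G[W]\ge e^{4\tau/3}\,G[\text{veto}]$$

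*for every flavour composition of a purely QCD background.*

*Proof.* We use a least-favourable-case argument of the kind introduced by Huber [17]. Treat $C\in[\frac43,3]$ as continuous. Each $\varphi_C[w]$ is affine in $C$, so $J(C)=\max_w\varphi_C[w]$ is convex. So is $D(C)=J(C)-\varphi_C[\text{veto}]$.

Let $C_*$ minimise $D$ on the interval, and take $w_*=\lambda_S/\lambda_{C_*}$. By (8), $\varphi_C[w_*]$ is the tangent to $J$ at $C_*$. For every $C$ in the interval, therefore,

$$\varphi_C[w_*]-\varphi_C[\text{veto}]=D(C_*)+D'(C_*)(C-C_*)\ge D(C_*)\ge J(C_*)-V(C_*).$$

Appendix A shows that the last quantity exceeds $2/3$. Make this choice in both hemispheres. For any product weight,

$$\frac1G=\sum_{C,C'} f_{CC'}\exp\big[-\tau\varphi^{(1)}_C-\tau\varphi^{(2)}_{C'}\big].$$

Replacing the veto by $W$ reduces every term by at least the factor $e^{-4\tau/3}$. ∎

At fixed Born kinematics, the radiative variables $H_T^{\eta_C}$ of reference [6] ignore the azimuths of the emissions. We can bound every classifier of this kind. Discarding the azimuths leaves a Poisson process with averaged densities. At depth $\ell=\eta_1-\eta>0$ these are $\bar\lambda_S=C_F/(e^{2\ell}-1)$ and $\bar\lambda_q=\bar\lambda_S+3$. For $\ell<0$ they coincide. The best azimuth-blind exponent for a quark line is therefore

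$$\int_0^h\frac{9\,d\ell}{3+\bar\lambda_S}\simeq3h-\tfrac65\ln\tfrac94=3h-0.973. \tag{10}$$

The usual central jet veto, applied to $\ell>R$, has exponent

$$\int_R^h(3-\bar\lambda_S)\,d\ell\simeq3(h-R)+\tfrac23\ln(1-e^{-2R}).$$

### 4.3 Weights with unit signal efficiency

For $0<\theta\le1$, define in hemisphere $j$

$$W_j=\prod_i(1-\theta s_i). \tag{11}$$

For $\theta=1$ this is simply $\prod_i1/O_i$. Emissions in the gap reduce the weight. Emissions with $O<1$, which lie between the jet and its beam, increase it.

**Theorem 3.** *With $m=e^{-3\theta\tau h}$ and $\kappa_C=e^{\theta^2\tau(3h+C-3/2)}$,*

$$\mathbb E_SW_j\simeq1,\qquad \mathbb E_CW_j\simeq m,\qquad \mathbb E_SW_j^2\simeq e^{\theta^2\tau C_F},\qquad \mathbb E_CW_j^2\simeq m^2\kappa_C. \tag{12}$$

*Proof.* Apply (3) with $w-1=-\theta s$ and with $w^2-1=-2\theta s+\theta^2s^2$, and use (5). ∎

The signal mean does not depend on the coupling or the threshold, and the background mean does not depend on flavour. For $\theta=1$ the quark exponent is $3h+\frac16$, only 0.022 below the optimum.

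The first identity in (12) comes from a Lorentz symmetry, and this lets us go beyond independent emission. Define

$$k'=-k+2\,\frac{(k\cdot p_1)\,p_a+(k\cdot p_a)\,p_1}{p_a\cdot p_1},\qquad x(k)=\frac{k'\cdot p_b}{k\cdot p_b}.$$

The map $k\to k'$ is a half-turn about the common axis of $p_a$ and $p_1$, in the frame where they are back to back. It fixes both momenta and is its own inverse, so $x(k')=1/x(k)$. For massless $k$, the antenna form of $O$ gives $x=2O-1$.

Select particles by a rule that is invariant under the half-turn. For example, require both $k$ and $k'$ to pass the acceptance cuts and the threshold. Then define

$$\widetilde W_j=\frac{2}{1+\prod_i x(k_i)}. \tag{13}$$

**Theorem 4.** *If the radiation is produced by two light-like Wilson lines along $p_a$ and $p_1$, joined in a colour singlet, then $\mathbb E\,\widetilde W_j=1$ exactly. In the model of section 2.3, $\widetilde W_1\widetilde W_2$ has a larger gain against the $qq$ background than every veto, for $0<\tau\le0.4$ and in the limit denoted by $\simeq$.*

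*Proof.* The half-turn is a proper Lorentz transformation that leaves the vacuum and both Wilson lines unchanged. An event $e$ and its image $e'$ therefore have the same probability. The product in (13) is inverted by the half-turn, so $\widetilde W_j(e)+\widetilde W_j(e')=2$. The mean is therefore 1. The second claim is proved in appendix B. ∎

The hypothesis describes soft radiation from one quark line in the factorised approximation to VBF [18]. It includes non-global logarithms, and it holds at any $N_c$ and to all orders in $\alpha_s$. It is broken by hard recoil, by radiation from the other line and by the underlying event. The same proof applies to $2F(e)/[F(e)+F(e')]$ for any positive score $F$, including that of a trained CNN.

## 5 Bounds on the Higgs invisible branching ratio

Let $\mu$ be the branching ratio, $\mu N_S$ the signal yield and $N_B$ the background yield. We use the asymptotic CL$_s$ method [19], as in reference [6]. For bins with yields $\mu S_i$ and $B_i$ and no nuisance parameters, the median expected limit $\mu_{95}$ solves $q(\mu)=1.96^2$, where

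$$q(\mu)=2\sum_i\Big[\mu S_i-B_i\ln\Big(1+\frac{\mu S_i}{B_i}\Big)\Big].$$

For any classifier and any binning, $S_i/B_i=(N_S/N_B)\,\mathbb E_B[L\,|\,\text{bin }i]$. The function $t-\ln(1+t)$ is convex and at most $t^2/2$ for $t\ge0$. With $r=\mu N_S/N_B$, Jensen's inequality gives

$$q(\mu)\le2N_B\,\mathbb E_B\big[rL-\ln(1+rL)\big]\le N_B\,r^2\,G_{\max}.$$

The first inequality is saturated by the unbinned classifier (6). Every network therefore obeys

$$\mu_{95}\ge\frac{1.96\sqrt{N_B}}{N_S\sqrt{G_{\max}}}. \tag{14}$$

This covers any input made from the modelled emissions by class-independent steps, such as fragmentation, smearing and pixelisation.

Conversely, the sum of a weight $W$ over events has signal mean $\mu N_S\,\mathbb E_SW$ and background variance $N_B\,\mathbb E_BW^2$. At large counts it gives the limit in (14) with $G[W]$ in place of $G_{\max}$. So the bound is attained, and theorem 2 lowers the limit of any veto by at least the factor $e^{-2\tau/3}$. For several kinematic bins, the values of $\mu_{95}^{-2}$ add.

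### 5.1 A limit without radiation templates

So far the background has been assumed known. Theorem 3 lets us measure it in the same events. Put $u_j=1-W_j$. For a sample of $n$ events, form $U_j=\sum u_j$ and $U_{12}=\sum u_1u_2$, and define

$$\widehat N_0=n-\frac{U_1U_2}{U_{12}}. \tag{15}$$

This formula contains no coupling, flavour fraction or efficiency.

**Theorem 5.** *In the model and to the accuracy of (12), $\widehat N_0$ is a consistent estimator of the colour-singlet yield $N_0=\mu N_S+N_{EW}$, for any QCD yields $N_{CC'}$. It is asymptotically normal, with variance*

$$\sigma^2=\frac{m^4\sum_{C,C'}N_{CC'}(\kappa_C-1)(\kappa_{C'}-1)+N_0\big(e^{\theta^2\tau C_F}-2m+m^2\big)^2}{(1-m)^4}. \tag{16}$$

*More generally, suppose that singlet events have independent hemispheres with $\mathbb E\,u_j=0$. Suppose also that the QCD events form classes, each with independent hemispheres of arbitrary law, finite variance and means $\bar u_j$. Then*

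$$\frac{U_1U_2}{U_{12}\,N_{QCD}}\longrightarrow\frac{\langle\bar u_1\rangle\langle\bar u_2\rangle}{\langle\bar u_1\bar u_2\rangle}, \tag{17}$$

*where the brackets average over classes and the denominator is assumed non-zero.*

*Proof.* Singlet events contribute nothing to the means of $U_1$, $U_2$ and $U_{12}$. QCD events contribute $N_{QCD}\langle\bar u_j\rangle$ and $N_{QCD}\langle\bar u_1\bar u_2\rangle$. The law of large numbers gives (17). In the model, $\bar u_j=1-m$ for every channel, so the limit in (17) is 1.

Linearising (15) about the means gives a sum over events of

$$\psi=1-\frac{u_1+u_2}{1-m}+\frac{u_1u_2}{(1-m)^2}=\frac{(W_1-m)(W_2-m)}{(1-m)^2}.$$

For a Poisson number of events, this sum is asymptotically normal. Its variance is the sum over channels of the yield times $\mathbb E\,\psi^2$. Inserting (12) gives (16). ∎

The expected limit is $1.96\,\sigma/N_S$, with $N_0=N_{EW}$ in (16). Any uncertainty on $N_{EW}$ is added to $\sigma$ in quadrature. By (17), a bias needs the means in *both* hemispheres to vary between classes in a correlated way. The kinematic bins must therefore be narrow. The ordinary ABCD method suffers from signal contamination of its control regions [11], and here $\mathbb E_Su_j=0$ removes it.

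Table 1 compares the analyses. The estimator (15) gives a better limit than the best veto, even when the efficiencies of that veto are known exactly.

| Analysis | $\ln G/(2\tau)$ | Limit / optimal limit |
|---|---|---|
| Central jet veto, $R=0.5$ | $3h-1.806$ | 1.82 |
| Best azimuth-blind classifier | $3h-0.973$ | 1.42 |
| Best veto of any shape | $3h-0.919$ | 1.39 |
| Half-turn weight (13) | see (19) | $\le1.23$ |
| Template-free estimator (15), $\theta=1$ | see (16) | 1.12 |
| Product weight (11), $\theta=1$ | $3h+0.167$ | 1.007 |
| Optimal classifier (6) | $3h+0.189$ | 1 |

**Table 1.** The formulae of the text evaluated for a pure $qq$ background, with $\tau=0.3$ and $h=2.5$. Every row except the template-free one assumes a known background.

Electroweak $W$ and $Z$ production radiates like the signal, so (6) implies $G_{\max}\le1/f_{EW}$. The ratios in the table apply only where the QCD background dominates after weighting.

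### 5.2 Systematic uncertainties and pileup

References [6, 7] fit a histogram of one network output. At its optimum, a network trained with cross-entropy returns a monotonic function of $L$. Even this ideal output loses the information needed to control the background shape.

**Theorem 6.** *Let the background be a known electroweak component plus one QCD channel with a quark line in hemisphere 1. Allow the QCD rate to be multiplied by $1+a$, where $a$ is any function of the radiation in hemisphere 1 with $|a|\le\varepsilon$, for a small $\varepsilon>0$. Then, for any fixed finite binning of $L$, there is a $\mu_0>0$ such that the expected limit is at least $\mu_0$ at every luminosity $\mathcal L$. Under the same uncertainty, the limit from (15) falls as $\mathcal L^{-1/2}$, to the accuracy of (12).*

*Proof.* By (6), $L$ is a function of $Z=Z_1+Z_2$, where $Z_j=\sum_i\ln(\lambda_C/\lambda_S)$ is summed over hemisphere $j$. In the QCD channel the $Z_j$ are independent compound Poisson variables. Their jump measures $\pi_j$ are finite and absolutely continuous. The ratio $\lambda_q/\lambda_S$ crosses 1 inside the acceptance, so $\pi_1$ has a positive density around zero. The law of $Z_1$ is therefore an atom at zero plus a density that is positive almost everywhere on $\mathbb R$.

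Consider the linear map that sends a bounded function $a$ to the vector $\mathbb E[a(Z_1)\mathbf 1_{\text{bin }i}(Z)]$, indexed by the bins of non-zero probability. We claim that it is onto. If it were not, some non-zero step function $\chi$, constant on the bins, would satisfy $\mathbb E[a(Z_1)\chi(Z)]=0$ for all $a$. Then $\gamma(z)=\mathbb E\,\chi(z+Z_2)$ would vanish almost everywhere, and also at $z=0$.

Now $\gamma=e^{\Pi-|\pi_2|}\chi$, where $(\Pi\chi)(z)=\int\chi(z+y)\,\pi_2(dy)$. The operator $\Pi$ is bounded on $L^\infty(\mathbb R)$, so its exponential is invertible. Hence $\chi=0$ almost everywhere. It follows that $\gamma(0)=e^{-|\pi_2|}\chi(0)$, so $\chi(0)=0$ too. Thus $\chi(Z)=0$ with probability one, a contradiction.

There is therefore a bounded $a_0$ that changes the yield of each bin by $-S_i$. It does not depend on $\mathcal L$. For $\mu\le\mu_0=\varepsilon/\|a_0\|_\infty$, the signal plus the background distorted by $\mu a_0$ reproduces the nominal background in every bin. The profiled $q(\mu)$ then vanishes.

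Every allowed distortion keeps the QCD hemispheres independent, and there is only one class. The limit in (17) is therefore 1. The linearisation in theorem 5 gives $\sigma\propto\mathcal L^{1/2}$, uniformly in $a$, while $N_S\propto\mathcal L$. ∎

The ratio of the two limits thus grows without bound with luminosity. The uncertainty in this theorem is a general shape uncertainty, broader than the few parameters used in reference [6]. A control sample could also constrain it, but (15) does not need one.

A coherent shift of the energy scale leaves every $O_i$ unchanged and only alters $\tau$. It therefore does not bias (15). It still affects $N_S$ and $N_{EW}$ through the cuts on the hard objects.

To model pileup, add a uniform Poisson density $\nu$ to (1) and (2). Deep in the gap the densities approach $\nu$ and $3+\nu$ exponentially fast. At fixed $\delta_0$ and $\delta_1$, equation (8) then gives

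$$J=\frac{9h}{3+\nu}+\mathcal O(1),\qquad V=(3-\nu)_+\,h+\mathcal O(1).$$

The weight (11) with $\theta=3/(3+\nu)$ attains the leading term of $J$. Since $9/(3+\nu)>(3-\nu)_+$ for $\nu>0$, its advantage over every veto now grows exponentially with the gap. By (3), pileup multiplies $\mathbb E\,W_j$ by a factor common to all channels. This factor can be measured in zero-bias events and divided out before using (15).

## 6 Summary and Conclusion

We have determined how much the soft radiation pattern can improve the invisible Higgs limit in VBF, within the independent-emission approximation at wide gaps. The classifier (6) attains the bound (14), which no network can surpass in that approximation. Against QCD backgrounds it improves the limit of every veto by at least $e^{-2\tau/3}$, and by $e^{-1.108\,\tau}$ in the $qq$ channel.

The product of inverse colour rings comes within one percent of this optimum for the $qq$ channel at $\tau=0.3$. Its mean is 1 for the signal and is the same for all QCD flavours. The colour-singlet yield can then be extracted without a simulated radiation pattern, and without the systematic floor of a binned network output. The half-turn weight keeps the unit signal efficiency to all orders in soft emission.

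We have not obtained a detector-level limit, and we have not shown that these methods improve numerically on the projections of references [6, 7]. Hard radiation, jet cores, hadronisation and the underlying event contain effects outside our model. The underlying event in particular can correlate the two hemispheres. Events with a leptonically decaying $Z$ and two jets offer a direct test, since there (15) should return the electroweak yield.

## Appendix A: The margin over the best veto

We show that the closed forms satisfy $J(C)-V(C)>0.69$ on $[\frac43,3]$ whenever $A\ge4$. The terms dropped in lemma 1 vanish uniformly in $C$, so this suffices for theorem 2.

The coefficient of $A$ in $J-V$ is $(C-C_F)^2/C-(C-2C_F)_+\ge0$. We may therefore set $A=4$. Write $j=J-3h$ and $\bar V=V-3h$.

*The function $j$ is convex.* Differentiating (4) twice gives

$$j''=2C_F^2\left[\frac4{C^3}+\int_{1/2}^\infty\Big(\frac1{g^3}-\frac1{C^3}\Big)\frac{dO}{O|O-1|}\right].$$

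The region $O<1$ contributes positively. For $O>1$ we have $g\ge\frac43O$, and so

$$1-\frac{C^3}{g^3}\le\frac{3(g-C)}{g}\le\frac{27}{8}\,\frac{O-1}{O}.$$

The bracket is then at least $(4-\frac{27}8)/C^3>0$.

*The function $\bar V$ is convex on $[\frac43,\frac83]$ and on $[\frac83,3]$.* On the first interval, (9) gives $\bar V'=\ln[O_0/(O_0-1)]$, which increases with $C$. On the second, lemma 1 gives

$$\bar V=4\Big(C-\tfrac83\Big)+\int_{1/2}^1\Big[\tfrac32(1-O)-\Big(C-\tfrac83\Big)\Big]_+\frac{dO}{O(1-O)},$$

which is convex. In particular, $\bar V(3)=\frac43+\frac32\ln\frac{14}9-\frac13\ln\frac72$.

We bound $j$ below by its tangent at $C=\frac32$ for $C\le1.7$, and by its tangent at $C=2$ otherwise. From (7), taken by continuity at $C=\frac32$,

$$j(\tfrac32)=\tfrac2{27},\quad j'(\tfrac32)=\tfrac4{81},\quad j(2)=\tfrac89-\tfrac83\ln\tfrac{16}{15},\quad j'(2)=\tfrac{76}{45}+\tfrac{20}3\ln\tfrac{16}{15}.$$

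The tangent minus $\bar V$ is concave on each of $[\frac43,1.7]$, $[1.7,\frac83]$ and $[\frac83,3]$. Its minimum is therefore at an endpoint.

| $C$ | $4/3$ | $1.7$ | $1.7$ | $8/3$ | $3$ |
|---|---|---|---|---|---|
| Tangent point | $3/2$ | $3/2$ | 2 | 2 | 2 |
| Tangent | 0.066 | 0.084 | 0.081 | 2.130 | 2.836 |
| $\bar V$ | −0.919 | −0.612 | −0.612 | 1.040 | 1.578 |
| Difference | 0.985 | 0.696 | 0.693 | 1.090 | 1.257 |

Every difference exceeds 0.69.

## Appendix B: Performance of the half-turn weight

We evaluate (13) on the emissions of section 2.3. Put $y=\frac12\ln x$, $\Sigma=\sum_iy_i$ and $c=C-\frac32$. Then $O=e^y\cosh y$ and $s=\tanh y$, and the measure of lemma 1 is $dy/(|\sinh y|\cosh y)$. Also

$$\widetilde W^2=e^{-\Sigma}F(\Sigma),\qquad F(\Sigma)=\frac{e^{-\Sigma}}{\cosh^2\Sigma}.$$

The factor $e^{-\Sigma}$ changes the Poisson density to $e^{-y}\lambda_C=(C\cosh y-c\sinh y)\lambda_0$. Its normalisation follows from (3) and

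$$\int(e^{-y}-1)\lambda_C\,d\Omega\simeq2C\ln2-3h .$$

Here we used $\int(\cosh y-1)\lambda_0\,d\Omega\simeq2\ln2$, and the odd term integrates to zero.

The Fourier transform of $F$ is $\pi(1+ik)/\cosh(\pi k/2)$. Applying (3) to $e^{ik\Sigma}$ with the new density gives

$$\mathbb E_C\widetilde W^2\simeq e^{-3\tau h}\int_{-\infty}^\infty\frac{dk}{2\cosh(\pi k/2)}\;e^{\tau C\zeta(k)}\big[\cos(\tau c\,\xi)+k\sin(\tau c\,\xi)\big], \tag{18}$$

where

$$\zeta(k)=2\ln2-2\int_0^\infty\frac{1-\cos ky}{\sinh y}\,dy,\qquad \xi(k)=2\int_0^\infty\frac{\sin ky}{\cosh y}\,dy .$$

Since $1/\cosh y$ decreases, $k\xi\ge0$. Also $|\xi|\le\pi$. For a quark line $c=-\frac16$, so the bracket in (18) is at most 1 for $\tau\le6$.

The factor $1/[2\cosh(\pi k/2)]$ is a probability density, under which $\cos ky$ has mean $1/\cosh y$. Hence $\zeta$ has mean zero. The covariance of $\cos ky$ and $\cos ky'$ is

$$\frac1{\cosh y\cosh y'}\;\frac{s^2s'^2}{1-s^2s'^2}.$$

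The variance of $\zeta$ is therefore

$$\int_{-1}^1\!\!\int_{-1}^1\frac{ds\,ds'}{|ss'|}\,\frac{s^2s'^2}{1-s^2s'^2}=\sum_{n\ge1}\frac1{n^2}=\frac{\pi^2}6 .$$

Finally, $\zeta\le\beta=2\ln2$. The function $(e^z-1-z)/z^2$ is increasing, so, as in Bennett's inequality [20],

$$e^{t\zeta}\le1+t\zeta+\zeta^2\,\frac{e^{\beta t}-1-\beta t}{\beta^2}\qquad(t\ge0).$$

With $t=C_F\tau$, and to the accuracy of (18),

$$\mathbb E_q\widetilde W^2\le e^{-3\tau h}\left[1+\frac{\pi^2}6\,\frac{e^{\beta t}-1-\beta t}{\beta^2}\right]. \tag{19}$$

The bracket is convex in $\tau$. It equals 1 at $\tau=0$, 1.160 at $\tau=0.3$ and 1.304 at $\tau=0.4$. On $(0,0.4]$ it is thus below $1+0.77\tau<e^{0.919\tau}$, and the last expression is the corresponding factor for the best veto. Since $\mathbb E_S\widetilde W\simeq1$, this completes the proof of theorem 4.
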